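\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bE}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Block diagonal majorants and pure states]{Block diagonal majorants and pure restrictions of states on $B(\H)$}
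\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in Laver's model of set theory, every pure state on $B(\H)$ is the unique extension of a pure state on a product of matrix algebras. This proves a conjecture of Farah: consistently, every pure state on $B(\H)$ is multiplicative on an abelian von Neumann algebra generated by finite rank projections. The method is to control all extensions of a state at once by means of majorants taken from the subalgebra. The same method shows, in ZFC, that a pure state can be multiplicative on a diffuse masa without being diagonalizable, which answers a question of Koszmider. Finally, we construct a pure state that is multiplicative on no masa under a hypothesis which is weaker than the continuum hypothesis and holds in Laver's model.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

A pure state on a matrix algebra is given by a unit vector, so it is determined by its restriction to any maximal abelian self-adjoint subalgebra (masa) having that vector as an eigenvector. Kadison and Singer \cite{KS} investigated what remains of this picture for $B(\H)$, where $\H$ is a separable infinite dimensional Hilbert space. Their best known question, whether pure states on an atomic masa extend uniquely, was answered affirmatively in \cite{MSS}. They also asked a question in the opposite direction: does every pure state on $B(\H)$ restrict to a pure state on some masa? Anderson \cite{anderson} conjectured more, namely that every pure state is \emph{diagonalizable}, that is, of the form
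\[
x\mapsto \lim_{n\to\U}\langle x\delta_n,\delta_n\rangle
\]
for an orthonormal basis $(\delta_n)$ and an ultrafilter $\U$.

Akemann and Weaver \cite{AW} used the continuum hypothesis (CH) to construct a pure state that is multiplicative on no masa. Later, Koszmider \cite{koszmider} refuted Anderson's conjecture in ZFC. His states are nevertheless close to being diagonalizable. Call a sequence $\bp=(p_n)$ of pairwise orthogonal non-zero finite rank projections with sum $I$ a \emph{block decomposition}. Write
\[
\fM(\bp)=\prod_n B(p_n\H)
\]
for the algebra of block diagonal operators, and $\fZ(\bp)$ for its centre. The states of \cite{koszmider} can be chosen to be multiplicative on an algebra $\fZ(\bp)$. Farah and Weaver showed, under a cardinal inequality that follows from CH, that some pure state is multiplicative on no such algebra \cite[12.5.10]{farah}. Farah conjectured that an additional hypothesis is really needed here (see \cite[p.~336]{farah} and \cite[Section 4.1]{koszmider}, where these algebras are denoted by $\mathcal A[K]$).

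\medskip
\emph{Farah's conjecture.} It is consistent with ZFC that every pure state on $B(\H)$ is multiplicative on $\fZ(\bp)$ for some block decomposition $\bp$.
\medskip

We prove this conjecture in a stronger form. Our approach shares a step with Clou\^atre's work on hyperrigidity \cite{clouatre}. There, states with pure restrictions are found through the order structure: the extensions of a state are governed by the majorants available in the subalgebra, and a pure state which is the unique extension of its restriction has a pure restriction. In our setting every self-adjoint operator has block diagonal majorants whose excess is carried by a projection with very small blocks. Section \ref{S:thin} uses this to reduce Farah's conjecture to a statement about finitely additive measures on $\bN$. Section \ref{S:farah} verifies that statement in the Laver model, which gives our main result (Theorem \ref{T:farah}).

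\begin{theorem}\label{T:mainA}
The following holds in the Laver model. Let $\phi$ be a state on $B(\H)$ which is either pure or singular. Then there is a block decomposition $\bp$ such that $\phi$ is the only state on $B(\H)$ extending $\phi|_{\fM(\bp)}$. If $\phi$ is pure, then $\phi|_{\fM(\bp)}$ is pure and $\phi$ is multiplicative on $\fZ(\bp)$.
\end{theorem}

Thus Anderson's conjecture becomes consistent once one-dimensional blocks are replaced by finite dimensional ones. It also follows that the theorem of Akemann and Weaver on classically normal pure states \cite{AW2} cannot be proved in ZFC.

Section \ref{S:diffuse} passes from the algebras $\fZ(\bp)$ to masas. We determine the ultrafilters on the blocks which force a state to be multiplicative on a diffuse masa (Theorem \ref{T:pointlike}). Koszmider asked in the introduction of \cite{koszmider} whether his non-diagonalizable states can be multiplicative on a non-atomic masa. They can (Corollary \ref{C:koszmider}).

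\begin{theorem}\label{T:mainB}
In ZFC, there is a pure state on $B(\H)$ which is multiplicative on a diffuse masa but on no atomic masa.
\end{theorem}

In view of these two results, one may wonder whether the question of Kadison and Singer has a positive answer in the Laver model. We show in Section \ref{S:nomasa} that it does not (Theorem \ref{T:nomasa} and Corollary \ref{C:both}). The localization principle (L) below is stated in Subsection \ref{SS:sets}.

\begin{theorem}\label{T:mainC}
Assume that {\rm (L)} holds and that there is a P-point. Then some pure state on $B(\H)$ is multiplicative on no masa. In particular, such a state exists in the Laver model.
\end{theorem}

Both assumptions follow from CH, so this extends the theorem of \cite{AW}. The weakenings of CH recorded in \cite{koszmider} concern atomic masas only. We do not decide whether a positive answer to the question of Kadison and Singer is consistent.

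\section{Preliminaries}\label{S:prelim}

\subsection{Extensions of states and majorants}
Let $\fB\subset\fA$ be unital $\rC^*$-algebras with the same unit. A state $\phi$ on $\fA$ has the \emph{unique extension property} with respect to $\fB$ if no other state on $\fA$ agrees with it on $\fB$. The two facts below are classical. Both appear in \cite[Sections 2.3 and 3]{clouatre}, from which we borrow the second.

\begin{lemma}\label{L:majorant}
Let $\fB\subset \fA$ be as above and let $\phi$ be a state on $\fA$.
\begin{enumerate}
\item[\rm (1)] If $\phi(a)=\inf\{\phi(b):b\in\fB,\ b\geq a\}$ for every self-adjoint $a\in\fA$, then $\phi$ has the unique extension property with respect to $\fB$.
\item[\rm (2)] If $\phi$ is pure and has the unique extension property with respect to $\fB$, then $\phi|_\fB$ is pure. In particular, $\phi$ is multiplicative on the centre of $\fB$.
\end{enumerate}
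\end{lemma}
\begin{proof}
(1) A state $\psi$ agreeing with $\phi$ on $\fB$ satisfies $\psi(a)\leq\phi(b)$ for every majorant $b\in\fB$ of $a$. Hence $\psi(a)\leq \phi(a)$, and the same is true of $-a$.

(2) Suppose that $\phi|_\fB$ is the average of two states, and extend these to states $\psi_1,\psi_2$ on $\fA$. Uniqueness gives $\phi=(\psi_1+\psi_2)/2$, so $\psi_1=\psi_2=\phi$. The last assertion holds because central elements act as scalars in an irreducible representation.
\end{proof}

If $p$ is a projection and $\phi(p)=1$, then $\phi(x)=\phi(pxp)$ for every $x$. We also use the inequality
\begin{equation}\label{Eq:corners}
x\leq 2pxp+2(I-p)x(I-p),\qquad x\geq0.
\end{equation}

\subsection{Block decompositions}
Throughout, $\H$ is separable and infinite dimensional, and $\bN=\{0,1,\ldots\}$. A state on $B(\H)$ is \emph{singular} if it annihilates the compact operators. A pure state is either singular or a vector state. A state on an abelian von Neumann algebra is pure if and only if it is multiplicative, if and only if it takes only the values $0$ and $1$ on projections.

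Given a block decomposition $\bp=(p_n)_{n\in\bN}$, we put
\[
p_S=\sum_{n\in S}p_n,\qquad d_n=\rank(p_0+\dots+p_{n-1}),\qquad \Phi(x)=\sum_n p_nxp_n,
\]
where $d_0=0$. We say that a state $\phi$ \emph{lives on} an ultrafilter $\U$ on $\bN$ if $\phi(p_S)=1$ for all $S\in\U$. A state is multiplicative on $\fZ(\bp)$ precisely when it lives on some $\U$. In that case it is singular precisely when $\U$ is non-principal.

\subsection{Ultrafilters and the Laver model}\label{SS:sets}
A non-principal ultrafilter $\U$ is a \emph{P-point} if for any countably many members of $\U$ there is $S\in\U$ which is contained in each of them up to a finite set. P-points exist whenever the dominating number $\mathfrak d$ equals $2^{\aleph_0}$ \cite{ketonen}.

Let $(F_n)$ be a sequence of non-empty finite sets. A \emph{slalom} is a sequence $(\Sigma_n)$ with $\Sigma_n\subset F_n$ and $|\Sigma_n|\leq 2^n$. It \emph{captures} $g\in\prod_nF_n$ if $g(n)\in\Sigma_n$ for all $n$. The following principle is an immediate consequence of CH.
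\begin{itemize}
\item[(L)] For every $(F_n)$ there is a family of at most $\aleph_1$ slaloms such that each element of $\prod_nF_n$ is captured by one of them.
\end{itemize}

A \emph{Laver tree} is a tree $T$ of strictly increasing finite sequences of positive integers with a distinguished node, the stem, such that every node is comparable with the stem and every node extending the stem (including the stem itself) has infinitely many immediate successors. We write $T_t$ for the subtree of nodes comparable with $t$. Forcing with Laver trees, ordered by inclusion, adds an increasing sequence $\ell=(\ell_n)$ which is a branch of every tree in the generic filter.

The \emph{Laver model} \cite{laver} is the extension $V_{\omega_2}$ of a model $V_0$ of CH by the countable support iteration of this forcing of length $\omega_2$. We write $V_\alpha$ for the intermediate models. We need the following standard facts; see \cite{laver,miller,BJ,blass}.
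\begin{enumerate}
\item[(F1)] Cardinals are preserved, and $\mathfrak d=2^{\aleph_0}=\aleph_2$ in $V_{\omega_2}$. Every real of $V_{\omega_2}$ lies in some $V_\alpha$ with $\alpha<\omega_2$. Each such $V_\alpha$ satisfies CH, and $V_{\alpha+1}=V_\alpha[\ell]$ with $\ell$ Laver generic over $V_\alpha$.
\item[(F2)] (Reflection.) If $X\in V_{\omega_2}$ is a set of reals, then $X\cap V_\alpha\in V_\alpha$ for some $\alpha<\omega_2$.
\item[(F3)] (Laver property.) If $\alpha<\omega_2$ and $(F_n)\in V_\alpha$, then every $g\in\prod_nF_n$ in $V_{\omega_2}$ is captured by a slalom in $V_\alpha$.
\item[(F4)] (Pure decision.) If a Laver tree forces that a name belongs to a given finite set of the ground model, then some Laver subtree with the same stem decides the value of that name.
\end{enumerate}
By (F1) and (F3), the Laver model satisfies (L) and contains a P-point.

\section{Unique extensions via thin projections}\label{S:thin}

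The results of this section are theorems of ZFC. Fix a block decomposition $\bp$. We call a projection $r\in\fM(\bp)$ \emph{thin} if
\[
\rank(rp_n)\leq d_n,\qquad n\in\bN.
\]
The bound depends only on the earlier blocks, so it is very restrictive when the blocks grow quickly. Thin projections nevertheless suffice to dominate the off-diagonal part of any operator.

\begin{lemma}\label{L:thin}
Let $x\in B(\H)$ be a self-adjoint contraction. There is a thin projection $r$ such that
\[
\pm(x-\Phi(x))\leq \eps I+9\eps^{-1}r,\qquad \eps>0.
\]
\end{lemma}
\begin{proof}
Put $y=x-\Phi(x)$, so that $\|y\|\leq2$ and $p_nyp_n=0$ for all $n$. Let $r_n\leq p_n$ be the range projection of $p_ny(p_0+\dots+p_{n-1})$. Then $r=\sum_nr_n$ is thin. We have $(p_n-r_n)yp_k=0$ for $k\leq n$. Taking adjoints as well, we see that $(I-r)y(I-r)=0$. For a unit vector $\xi$ it follows that
\[
|\langle y\xi,\xi\rangle|\leq 2\big(\|r\xi\|^2+2\|r\xi\|\big)\leq 6\|r\xi\|\leq\eps+9\eps^{-1}\|r\xi\|^2.\qedhere
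\]
\end{proof}

\begin{theorem}\label{T:thin}
Let $\phi$ be a state on $B(\H)$ which vanishes on every thin projection. Then $\phi=\phi\circ\Phi$, and $\phi$ has the unique extension property with respect to $\fM(\bp)$. If moreover $\phi$ is pure, then $\phi|_{\fM(\bp)}$ is pure and $\phi$ is multiplicative on $\fZ(\bp)$.
\end{theorem}
\begin{proof}
Let $x$ and $r$ be as in Lemma \ref{L:thin}. Since $\phi(r)=0$, we get $|\phi(x-\Phi(x))|\leq\eps$ for every $\eps>0$, so $\phi(x)=\phi(\Phi(x))$. The operator
\[
b=\Phi(x)+\eps I+9\eps^{-1}r
\]
lies in $\fM(\bp)$, dominates $x$, and satisfies $\phi(b)=\phi(x)+\eps$. Now apply Lemma \ref{L:majorant}.
\end{proof}

A second use of majorants makes the hypothesis of this theorem commutative. By a \emph{measure} we mean a finitely additive probability measure defined on all subsets of $\bN$. For a function $\nu:\bN\to[0,\infty)$ we write $\nu(A)=\sum_{j\in A}\nu(j)$. Let $\ell=(\ell_n)_{n\in\bN}$ be a strictly increasing sequence of positive integers. We say that $\nu$ is \emph{$\ell$-light} if
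\[
\nu([\ell_n,\ell_{n+1}))\leq\ell_n,\qquad n\in\bN.
\]
A measure $\mu$ \emph{evades} $\ell$ if for every $\ell$-light $\nu$ and every $\eps>0$ there is $A\subset\bN$ with
\[
\mu(A)<\eps\quad\text{and}\quad\nu(\bN\setminus A)<\infty.
\]

Fix an orthonormal basis $(\delta_j)_{j\in\bN}$, and let $q_A$ be the projection onto the closed span of $\{\delta_j:j\in A\}$. The sequence $\ell$ determines a block decomposition $\bp_\ell$, given by $p_0=q_{[0,\ell_0)}$ and $p_{n+1}=q_{[\ell_n,\ell_{n+1})}$. Note that $d_{n+1}=\ell_n$.

\begin{lemma}\label{L:evade}
Let $\phi$ be a singular state on $B(\H)$ such that the measure $\mu(A)=\phi(q_A)$ evades $\ell$. Then $\phi$ vanishes on every projection which is thin for $\bp_\ell$.
\end{lemma}
\begin{proof}
Let $r$ be thin and put $\nu(j)=\langle r\delta_j,\delta_j\rangle$. Then
\[
\nu([\ell_n,\ell_{n+1}))=\rank(rp_{n+1})\leq\ell_n,
\]
so $\nu$ is $\ell$-light. Given $\eps>0$, choose $A$ as in the definition and put $B=\bN\setminus A$. The positive operator $q_Brq_B$ has finite trace $\nu(B)$, so it is compact. By \eqref{Eq:corners} we have $r\leq 2q_Brq_B+2q_A$. Hence $\phi(r)\leq2\mu(A)<2\eps$.
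\end{proof}

\section{Farah's conjecture}\label{S:farah}

It remains to arrange that every measure evades some sequence. The next lemma adapts Miller's proof that the Laver model has no rapid ultrafilters \cite{miller}. Miller works with sparse sets, whereas our functions $\nu$ may be spread over a whole interval. A compactness argument shows that their mass can still be trapped near the terms of the generic sequence.

\begin{lemma}\label{L:laver}
Let $W$ be a model of ZFC, let $\mu_0$ be a measure in the sense of $W$, and let $\ell$ be Laver generic over $W$. Let $\nu:\bN\to[0,\infty)$ belong to $W[\ell]$ and satisfy
\begin{equation}\label{Eq:nu}
2^j\nu(j)\in\bN\quad(j\in\bN),\qquad \nu([\ell_n,\ell_{n+1}))\leq2^n\ell_n\quad(n\in\bN).
\end{equation}
Then for every $\eps>0$ there is a set $A\subset \bN$ in $W$ with $\mu_0(A)<\eps$ and $\nu(\bN\setminus A)<\infty$.
\end{lemma}
\begin{proof}
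We work in $W$, and we may take $\eps$ rational. Let $T$ be a Laver tree with non-empty stem which forces \eqref{Eq:nu} for a name $\dot\nu$. By density, it suffices to find a set $A$ with $\mu_0(A)<\eps$ and a Laver subtree of $T$ forcing that $\dot\nu(\bN\setminus A)<\infty$. Below, all nodes extend the stem. For a node $t=(t_0,\dots,t_n)$ we write $\bar t=t_n$ and $n(t)=n$. We call $k$ a successor of $t$ if $t^\frown k\in T$.

We first prune $T$. If $k$ is a successor of $t$, then $T_{t^\frown k}$ forces that the restriction of $\dot\nu$ to $[\bar t,k)$ is one of finitely many functions, by \eqref{Eq:nu}. Apply (F4) to all nodes of a given length, one length after another. Each step keeps all nodes of at most that length, so what remains at the end is a Laver tree. We may thus assume that each $T_{t^\frown k}$ decides this restriction to be a function $\nu_{t,k}$. We extend $\nu_{t,k}$ by zero to $\bN$. Its total mass is at most $2^{n(t)}\bar t$.

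After passing to an infinite set of successors at each node $t$, we may also assume that $\nu_{t,k}$ converges pointwise to a function $\nu_t$ as $k\to\infty$. By Fatou's lemma $\nu_t$ is summable. Choose an integer $b_t>\bar t$ with $\nu_t([b_t,\infty))<2^{-n(t)}$. Then, for each fixed $a\geq b_t$, all but finitely many successors $k$ of $t$ satisfy
\begin{equation}\label{Eq:gap}
\nu_{t,k}([b_t,a))<2^{-n(t)}.
\end{equation}

Fix an integer $N>1/\eps$. We build subtrees $T^1,\dots,T^N$ of $T$ by adding one node at a time, and we attach an interval to each added node. At the start, each $T^i$ consists of the stem and its initial segments. At each step we consider an index $i$ and a node $t$ already in $T^i$. Choose $a\geq b_t$ to the right of all intervals attached so far, and then a successor $k>a$ of $t$ satisfying \eqref{Eq:gap}. Add $s=t^\frown k$ to $T^i$ and attach to it the interval
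\[
J_s=[a,b_s).
\]
We schedule the steps so that every pair $(i,t)$ which ever becomes available is considered infinitely often. Then each $T^i$ is a Laver tree.

Let $A_i$ be the union of the intervals attached to the nodes of $T^i$. The sets $A_1,\dots,A_N$ are pairwise disjoint, so $\mu_0(A_i)<\eps$ for some $i$. Let $t\in T^i$ properly extend the stem, and let $s=t^\frown k\in T^i$ have $J_s=[a,b_s)$. Then $[\bar t,b_t)\subset J_t$ and $[a,k)\subset J_s$. Therefore
\[
[\bar t,k)\setminus A_i\subset[b_t,a).
\]
By \eqref{Eq:gap}, the tree $T^i$ forces that $\dot\nu([\ell_n,\ell_{n+1})\setminus A_i)<2^{-n}$ for all large $n$. Hence it forces that $\dot\nu(\bN\setminus A_i)<\infty$.
\end{proof}

\begin{theorem}\label{T:measures}
In the Laver model, every measure evades some sequence $\ell$.
\end{theorem}
\begin{proof}
Let $\mu$ be a measure. Apply (F2) to the set of pairs $(A,t)$ with $t$ rational and $\mu(A)<t$. We obtain $\alpha<\omega_2$ such that the restriction $\mu_0$ of $\mu$ to the sets in $V_\alpha$ belongs to $V_\alpha$. Let $\ell$ be the Laver real with $V_{\alpha+1}=V_\alpha[\ell]$.

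Let $\nu\in V_{\omega_2}$ be $\ell$-light and let $\eps>0$. Put $\nu'(j)=2^{-j}\lfloor2^j\nu(j)\rfloor$, so that $\nu-\nu'$ is summable. Let $F_n$ be the finite set of non-negative functions $w$ on $[\ell_n,\ell_{n+1})$ with total mass at most $\ell_n$ and with $2^jw(j)\in\bN$ for all $j$. The sequence $(F_n)$ lies in $V_{\alpha+1}$, and the restriction of $\nu'$ to $[\ell_n,\ell_{n+1})$ lies in $F_n$. By (F3), a slalom $(\Sigma_n)\in V_{\alpha+1}$ captures this sequence of restrictions.

Define $\nu''$ to be $\sum_{w\in\Sigma_n}w$ on $[\ell_n,\ell_{n+1})$, and zero on $[0,\ell_0)$. Then $\nu''$ belongs to $V_{\alpha+1}$, satisfies \eqref{Eq:nu}, and dominates $\nu'$ on $[\ell_0,\infty)$. Lemma \ref{L:laver} gives $A\in V_\alpha$ with $\mu(A)=\mu_0(A)<\eps$ and $\nu''(\bN\setminus A)<\infty$. Consequently $\nu(\bN\setminus A)<\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:farah}
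In the Laver model, every state $\phi$ on $B(\H)$ which is pure or singular has the unique extension property with respect to $\fM(\bp)$ for some block decomposition $\bp$. If $\phi$ is pure, then $\phi|_{\fM(\bp)}$ is pure and $\phi$ is multiplicative on $\fZ(\bp)$.
\end{theorem}
\begin{proof}
If $\phi$ is singular, combine Theorem \ref{T:measures}, Lemma \ref{L:evade} and Theorem \ref{T:thin}. Otherwise $\phi$ is a vector state, and we take $p_0$ to be the rank one projection onto its vector. Then $\phi$ is the only state with value $1$ at $p_0$, and Lemma \ref{L:majorant} applies.
\end{proof}

A pure state on a von Neumann algebra is \emph{classically normal} if it is normal on every von Neumann subalgebra on which it is multiplicative. Assuming CH, Akemann and Weaver \cite{AW2} showed that every factor of type $\mathrm I_\infty$, II or III with separable predual has a singular classically normal pure state.

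\begin{corollary}\label{C:independent}
If ZFC is consistent, then each of the following statements is independent of ZFC.
\begin{enumerate}
\item[\rm (1)] Every pure state on $B(\H)$ is multiplicative on some $\fZ(\bp)$.
\item[\rm (2)] No singular pure state on $B(\H)$ is classically normal.
\end{enumerate}
In particular, Farah's conjecture is true.
\end{corollary}
\begin{proof}
A singular state vanishes on each $p_n$, so it is not normal on $\fZ(\bp)$. Thus (1) implies (2). Statement (1) holds in the Laver model by Theorem \ref{T:farah}, while (2) fails under CH by \cite{AW2}.
\end{proof}

If only multiplicativity is wanted, there is a second and shorter route, which also covers other von Neumann algebras. The \emph{filter dichotomy} states that for every filter $\F$ on $\bN$ containing the cofinite sets, there is a finite-to-one map $f:\bN\to\bN$ such that $\{S:f^{-1}(S)\in\F\}$ is either the cofinite filter or an ultrafilter. It is consistent with ZFC \cite{BL}, but fails in the Laver model (see \cite{blass}). We claim no novelty for the measure theoretic content of the next proof; compare \cite{BCM}.

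\begin{proposition}\label{P:FD}
Assume the filter dichotomy, and let $\phi$ be a singular state on a $\sigma$-finite von Neumann algebra. Then $\phi$ is multiplicative and not normal on some atomic abelian von Neumann subalgebra.
\end{proposition}
\begin{proof}
By singularity, every non-zero projection dominates a non-zero projection on which $\phi$ vanishes \cite[Theorem III.3.8]{takesaki}. Hence there are pairwise orthogonal projections $(p_n)_{n\in\bN}$ with sum $I$ and $\phi(p_n)=0$. Let $f$ be given by the dichotomy for $\F=\{S:\phi(p_S)=1\}$.

Take an uncountable family of infinite subsets of $\bN$ with pairwise finite intersections. Only countably many of its members $S$ can have $\phi(p_{f^{-1}(S)})>0$. So the image of $\F$ contains the complement of an infinite set, and must be an ultrafilter. The projections $p_{f^{-1}(n)}$ generate the required subalgebra.
\end{proof}

Thus the conclusion of \cite{AW2} consistently fails for every factor to which it applies.

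\section{Pure restrictions to diffuse masas}\label{S:diffuse}

We now return to ZFC and ask when a state living on an ultrafilter must be multiplicative on a masa. Call a non-principal ultrafilter $\U$ on $\bN$ \emph{pointlike} if there are probability densities $f_n$ on $[0,1]$ such that
\[
\lim_{n\to\U}\int_Xf_n\in\{0,1\}
\]
for every Borel set $X\subset[0,1]$.

Pointlike ultrafilters exist. Indeed, let $(f_n)$ be $L^1$-dense in the set of probability densities, and let $\chi$ be a character of $L^\infty[0,1]$. The normal states are weak-$*$ dense in the state space, so $\chi$ is the limit of $(f_n)$ along some ultrafilter. This ultrafilter is non-principal because $L^\infty[0,1]$ has no normal character.

The idea is to place the $n$-th block inside $L^2[0,1]$ with distribution $f_n$. To control superpositions of different blocks we need a martingale ratio inequality of a familiar kind, whose short proof we include. A function on $[0,1]$ has \emph{level at most $n$} if it is constant on the dyadic intervals of length $2^{-n}$. Let $\rho_n$, for $n\geq1$, be the $n$-th Rademacher function.

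\begin{lemma}\label{L:ratio}
Let $1\leq n_1<\dots<n_J$, and let $g_j$ be a complex function of level at most $n_j-1$ for each $j$. Put $\xi=\sum_jg_j\rho_{n_j}$ and $w=\sum_j|g_j|^2$. Then for every Borel set $X\subset[0,1]$,
\[
\Big(\int_X|\xi|^2\Big)^2\leq10\int_0^1w\int_Xw.
\]
\end{lemma}
\begin{proof}
Fix $\eta>0$. Let $\xi_j$ be the $j$-th partial sum of $\xi$, with $\xi_0=0$, and let $w_j=\eta+\sum_{i\leq j}|g_i|^2$. The functions $\xi_{j-1}$, $g_j$ and $w_j$ have level at most $n_j-1$. Averaging over the sign $\rho_{n_j}$ gives
\[
\int\frac{|\xi_j|^4}{w_j}\leq\int\frac{|\xi_{j-1}|^4+6|\xi_{j-1}|^2|g_j|^2+|g_j|^4}{w_j}.
\]
We have $w_j^{-1}\leq w_{j-1}^{-1}-|g_j|^2w_j^{-2}$ and $|g_j|^2\leq w_j$. With $y=|\xi_{j-1}|^2/w_j$, we obtain
\[
\int\frac{|\xi_j|^4}{w_j}-\int\frac{|\xi_{j-1}|^4}{w_{j-1}}\leq\int|g_j|^2(-y^2+6y+1)\leq10\int|g_j|^2.
\]
Summing over $j$ yields $\int|\xi|^4/(\eta+w)\leq10\int w$. Apply the Cauchy--Schwarz inequality on $X$ and let $\eta\to0$.
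\end{proof}

\begin{theorem}\label{T:pointlike}
Let $\U$ be a non-principal ultrafilter on $\bN$. The following statements are equivalent.
\begin{enumerate}
\item[\rm (i)] The ultrafilter $\U$ is pointlike.
\item[\rm (ii)] For every block decomposition there is a diffuse masa on which every state living on $\U$ is multiplicative.
\item[\rm (iii)] For some orthonormal basis $(\delta_n)$, the state $x\mapsto\lim_{n\to\U}\langle x\delta_n,\delta_n\rangle$ is multiplicative on a diffuse masa.
\end{enumerate}
\end{theorem}
\begin{proof}
Taking blocks of rank one shows that (ii) implies (iii). If (iii) holds, identify the masa with $L^\infty[0,1]$ acting on $L^2[0,1]$. The densities $|\delta_n|^2$ then witness (i).

Assume (i) and fix $\bp$. After changing $f_n$ by at most $1/(n+1)$ in $L^1$-norm, we may assume that each density $f_n$ has finite level. Choose $S_0\in\U$ with infinite complement. Choose an orthonormal basis $(\zeta_j)_{j\geq1}$ of $p_{S_0}\H$ such that each $\zeta_j$ lies in a single block $p_{m(j)}\H$. Choose even integers $n_1<n_2<\dots$ with $n_j$ greater than the level of $f_{m(j)}$, and put
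\[
u_j=f_{m(j)}^{1/2}\,\rho_{n_j}.
\]
Since $\rho_n$ is orthogonal to all functions of level at most $n-1$, the $u_j$ are orthonormal, and they are orthogonal to every $\rho_n$ with $n$ odd. Thus $\zeta_j\mapsto u_j$ extends to a unitary $W:\H\to L^2[0,1]$. Consider the diffuse masa $\fD=W^*L^\infty[0,1]W$.

Let $X$ be a Borel set with $\lim_{n\to\U}\int_Xf_n=0$, and put $x=W^*1_XW$. Given $\eps>0$, the set
\[
S=\Big\{n\in S_0:\int_Xf_n<\eps\Big\}
\]
lies in $\U$. Let $\xi=\sum_jc_j\zeta_j$ be a unit vector in $p_S\H$ with finitely many non-zero coefficients. Apply Lemma \ref{L:ratio} with $g_j=c_jf_{m(j)}^{1/2}$. Here $\int_0^1w=1$ and $\int_Xw\leq\eps$, so $\langle x\xi,\xi\rangle\leq\sqrt{10\eps}$. Hence $\|p_Sxp_S\|\leq\sqrt{10\eps}$, and \eqref{Eq:corners} provides a majorant of $x$ in $\fZ(\bp)$:
\[
x\leq2\sqrt{10\eps}\,I+2(I-p_S).
\]
It follows that every state living on $\U$ vanishes at $x$. For any Borel set, this argument applies either to the set or to its complement. So every state living on $\U$ takes only the values $0$ and $1$ on the projections of $\fD$.
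\end{proof}

\begin{corollary}\label{C:koszmider}
There is a non-diagonalizable pure state on $B(\H)$, of the kind constructed in \cite{koszmider}, which is multiplicative on a diffuse masa. This state is multiplicative on no atomic masa.
\end{corollary}
\begin{proof}
Koszmider constructs a block decomposition such that, for every non-principal ultrafilter $\U$, some non-diagonalizable pure state lives on $\U$ \cite[Section 4.1]{koszmider}. Take $\U$ pointlike and apply Theorem \ref{T:pointlike}. By \cite{MSS}, a state which is multiplicative on an atomic masa is diagonalizable.
\end{proof}

The theorem also isolates what must be added to Farah's statement in order to reach masas.

\begin{corollary}\label{C:conditional}
Assume that every pure state on $B(\H)$ is multiplicative on some $\fZ(\bp)$, and that every non-principal ultrafilter on $\bN$ is pointlike. Then every pure state on $B(\H)$ is multiplicative on a masa.
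\end{corollary}
\begin{proof}
A vector state is multiplicative on an atomic masa. A singular pure state lives on a non-principal ultrafilter by assumption, so Theorem \ref{T:pointlike} applies.
\end{proof}

\section{A pure state with no pure restriction to a masa}\label{S:nomasa}

In this section we prove Theorem \ref{T:mainC}. As in \cite{AW}, the state is obtained from a recursion of length $\omega_1$. As in \cite{koszmider}, the work is done inside rapidly growing finite blocks. Principle (L) allows each step of the recursion to deal with continuum many operators at once.

Call a sequence $\bx=(x_i)$ of self-adjoint operators a \emph{test} if $\sum_ix_i^2\leq I$. For a non-zero finite rank projection $e$, put $\tau_e(x)=\tr(exe)/\rank e$. For a projection $e'\leq e$, put
\[
\Delta_\bx(e,e')=\sum_i\big\|e'\big(x_i-\tau_e(x_i)I\big)e'\big\|_2^2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The following is a standard second moment computation.

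\begin{lemma}\label{L:random}
Let $\bx$ be a test and let $e$ have rank $k\geq2$. If $e'$ is a uniformly distributed subprojection of $e$ of rank $l$, then $\bE\,\Delta_\bx(e,e')\leq l^2/(k-1)$.
\end{lemma}
\begin{proof}
Let $(u_1,\dots,u_k)$ be a Haar distributed orthonormal basis of $e\H$, and let $e'$ project onto the span of $u_1,\dots,u_l$. For a self-adjoint operator $y$ on $e\H$ with trace zero we have
\[
\bE|\langle yu_1,u_1\rangle|^2=\frac{\|y\|_2^2}{k(k+1)},\qquad (k-1)\,\bE|\langle yu_1,u_2\rangle|^2\leq\bE\|yu_1\|^2=\frac{\|y\|_2^2}{k}.
\]
Hence $\bE\|e'ye'\|_2^2\leq l^2\|y\|_2^2/(k(k-1))$. Apply this to $y_i=e(x_i-\tau_e(x_i)I)e$, and note that $\sum_i\|y_i\|_2^2\leq\sum_i\tr(ex_i^2e)\leq k$.
\end{proof}

We fix a block decomposition $\bp$ whose ranks are defined recursively by
\[
K_n(0)=2^{n+1}(d_n+1),\qquad K_n(j+1)=4^nK_n(j)^2+1,\qquad\rank p_n=K_n(n).
\]
A projection $e=\sum_ne_n\in\fM(\bp)$, where $e_n=ep_n$, is \emph{large} if $\rank e_n=K_n(j_n)$ for integers $0\leq j_n\leq n$ tending to infinity. We write $e'\leq^*e$ if $e'_n\leq e_n$ for all but finitely many $n$.

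\begin{lemma}\label{L:tower}
Assume {\rm (L)}. There is a $\leq^*$-decreasing family $(e^\beta)_{\beta<\omega_1}$ of large projections, with $e^{\beta+1}\leq e^\beta$, having the following property. For every test $\bx$ there is $\beta<\omega_1$ such that
\begin{equation}\label{Eq:tower}
\Delta_\bx(e^\beta_n,e^{\beta+1}_n)\leq2^{1-n}\quad\text{for all large }n.
\end{equation}
\end{lemma}
\begin{proof}
Fix $n$. For non-zero projections $e'\leq e\leq p_n$, the number $\Delta_\bx(e,e')$ is a linear function of the tensor $\sum_ip_nx_ip_n\otimes p_nx_ip_n$, with norm bounded independently of $e$ and $e'$. Since $\sum_i\|p_nx_ip_n\|_2^2\leq\rank p_n$, these tensors range over a bounded subset of a finite dimensional space. So there is a finite set $F_n$ of tests such that, for every test $\bx$, some $\bx^{(n)}\in F_n$ satisfies
\[
|\Delta_\bx(e,e')-\Delta_{\bx^{(n)}}(e,e')|\leq2^{-n}
\]
for all such pairs $e,e'$. Let $(\Sigma_n^\beta)_n$, for $\beta<\omega_1$, enumerate the slaloms given by (L) for $(F_n)$, with repetitions if necessary.

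Put $e^0=I$. Suppose that $e^\beta$ has been constructed, with $\rank e_n^\beta=K_n(j_n)$. For the finitely many $n$ with $j_n=0$, put $e_n^{\beta+1}=e_n^\beta$. For the other $n$, apply Lemma \ref{L:random} with $k=K_n(j_n)$ and $l=K_n(j_n-1)$, so that $l^2/(k-1)=4^{-n}$. Since $|\Sigma_n^\beta|\leq2^n$, there is $e_n^{\beta+1}\leq e_n^\beta$ of rank $l$ such that
\[
\sum_{\mathbf y\in\Sigma_n^\beta}\Delta_{\mathbf y}(e_n^\beta,e_n^{\beta+1})\leq2^{-n}.
\]
The projection $e^{\beta+1}$ is again large.

At a limit ordinal $\beta$, choose $\beta_1<\beta_2<\dots$ with supremum $\beta$. Choose $n_1<n_2<\dots$ such that, for $n\geq n_i$, we have $e_n^{\beta_i}\leq\dots\leq e_n^{\beta_1}$ and $\rank e_n^{\beta_i}\geq K_n(i)$. Put $e_n^\beta=e_n^{\beta_i}$ for $n_i\leq n<n_{i+1}$, and $e_n^\beta=p_n$ for $n<n_1$. Then $e^\beta$ is large and lies $\leq^*$-below its predecessors.

Given a test $\bx$, any $\beta$ whose slalom captures $(\bx^{(n)})_n$ satisfies \eqref{Eq:tower}.
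\end{proof}

\begin{theorem}\label{T:nomasa}
Assume {\rm (L)} and let $\U$ be a P-point. Then there is a pure state on $B(\H)$ which lives on $\U$ and is multiplicative on no masa.
\end{theorem}
\begin{proof}
Let $(e^\beta)$ be as in Lemma \ref{L:tower}. Any finitely many of the projections $e^\beta$ and $p_S$, with $S\in\U$, have a common unit vector in their ranges. By compactness, the states taking the value $1$ on all these projections form a non-empty closed face of the state space. Let $\phi$ be an extreme point of this face. Then $\phi$ is a singular pure state living on $\U$.

Let $r$ be a thin projection, and apply \eqref{Eq:tower} to the test $(r,0,0,\dots)$. Since $\tau_{e_n^\beta}(r)\leq d_n/K_n(0)\to0$, we get $\|e_n^{\beta+1}re_n^{\beta+1}\|\to0$. Thus $e^{\beta+1}re^{\beta+1}$ is compact, and $\phi(r)=0$. Theorem \ref{T:thin} now shows that
\[
\phi(y)=\phi(\Phi(y))=\phi\Big(\sum_ne_n^\gamma ye_n^\gamma\Big),\qquad y\in B(\H),\ \gamma<\omega_1.
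\]
Because $\phi$ lives on $\U$, it follows that for any bounded scalar sequence $(\lambda_n)$,
\begin{equation}\label{Eq:value}
\lim_{n\to\U}\|e_n^\gamma ye_n^\gamma-\lambda_ne_n^\gamma\|=0\quad\Longrightarrow\quad\phi(y)=\lim_{n\to\U}\lambda_n.
\end{equation}

Suppose that $\phi$ is multiplicative on a masa $\fD$. Let $c$ be the sum of the minimal projections of $\fD$, all of which have rank one. Then $\phi(c)$ is $0$ or $1$. In both cases we obtain a contradiction by finding $v\in\fD$ with $\phi(v)=0$ and $\phi(v^2)=1$.

\emph{Case 1: $\phi(c)=1$.} The minimal projections $x_i$ of $\fD$ form a test $\bx$. Choose $\beta$ as in \eqref{Eq:tower}, and write $e_n=e_n^{\beta+1}$ and $\tau_n=\tau_{e_n^\beta}$. Let $v=\sum_i\sigma_ix_i$, where the $\sigma_i$ are independent uniform random signs. For large $n$ we have
\[
\bE\big\|e_n(v-\tau_n(v)I)e_n\big\|_2^2=\Delta_\bx(e_n^\beta,e_n)\leq2^{1-n}
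\]
and
\[
\bE|\tau_n(v)|^2=\sum_i\tau_n(x_i)^2\leq\frac1{\rank e_n^\beta}\leq2^{-n}.
\]
Both bounds are summable, so $\|e_nve_n\|\to0$ almost surely. For such a choice of signs, \eqref{Eq:value} gives $\phi(v)=0$, while $v^2=c$.

\emph{Case 2: $\phi(c)=0$.} The algebra $\fD(I-c)$ is diffuse. Start with $b_1=I-c$, halve it repeatedly with respect to a faithful normal state, and keep each time the half on which $\phi$ equals $1$. This produces decreasing projections $b_i\in\fD$ which tend strongly to $0$ and satisfy $\phi(b_i)=1$.

Choose $\beta$ as in \eqref{Eq:tower} for the test $x_i=2^{-i}(I-b_i)$, and write $e_n=e_n^{\beta+1}$. For each $i$, the distance from $e_n(I-b_i)e_n$ to $\tau_{e^\beta_n}(I-b_i)e_n$ tends to $0$. By \eqref{Eq:value}, these scalars tend to $\phi(I-b_i)=0$ along $\U$. Since $\U$ is a P-point, there is a single $S\in\U$ such that
\[
\lim_{n\in S,\ n\to\infty}\|e_n(I-b_i)e_n\|=0\qquad\text{for every }i.
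\]
Put $i_0=1$ and choose $n_1,i_1,n_2,i_2,\dots$ in turn, with both sequences strictly increasing, so that
\[
\|e_n(I-b_{i_{k-1}})e_n\|<\tfrac1k\quad(n\in S,\ n\geq n_k),\qquad\|e_nb_{i_k}e_n\|<\tfrac1k\quad(n<n_k).
\]
Let $S_k=S\cap[n_k,n_{k+1})$ and $c_k=b_{i_{k-1}}-b_{i_{k+1}}$. Then
\[
\|e_n(I-c_k)e_n\|<2/k,\qquad n\in S_k.
\]

Let $\Lambda$ be the set of even or of odd positive integers, chosen so that $\bigcup_{k\in\Lambda}S_k\in\U$. The projections $c_k$, for $k\in\Lambda$, are pairwise orthogonal. Each $\fD c_k$ is diffuse, so it contains a sequence of self-adjoint square roots of $c_k$ tending weakly to $0$. Choose one such root $v_k$ with $\|e_nv_ke_n\|<1/k$ for all $n\in S_k$, and put
\[
v=\sum_{k\in\Lambda}v_k+\Big(I-\sum_{k\in\Lambda}c_k\Big)\in\fD.
\]
Then $v^2=I$, and $\pm(v-v_k)\leq I-c_k$ for $k\in\Lambda$. Hence $\|e_nve_n\|<3/k$ for $n\in S_k$ and $k\in\Lambda$. By \eqref{Eq:value}, we have $\phi(v)=0$.
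\end{proof}

Together with Theorem \ref{T:farah} and the last sentence of Subsection \ref{SS:sets}, this separates Farah's statement from that of Kadison and Singer.

\begin{corollary}\label{C:both}
In the Laver model, every pure state on $B(\H)$ is multiplicative on some $\fZ(\bp)$, but some pure state on $B(\H)$ is multiplicative on no masa.
\end{corollary}

Corollary \ref{C:conditional} suggests a route to the consistency of a positive answer to the question of Kadison and Singer. It would suffice to find a model in which every measure evades some sequence and every non-principal ultrafilter is pointlike. By Corollary \ref{C:both} the Laver model is not of this kind, and we do not know whether such a model exists.

\end{document}
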